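\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[Homeomorphism groups of noncompact 2-manifolds]{Homotopy types of homeomorphism groups of noncompact 2-manifolds via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]

\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\begin{abstract}
Yagasaki proved that the identity component of the homeomorphism group of a noncompact connected 2-manifold, relative to a compact subpolyhedron, is contractible except in five cases, where it is homotopy equivalent to a circle. We give an elementary proof, based on covering spaces and the Alexander trick. It does not assume the corresponding theorem for compact 2-manifolds, and it needs no conformal mappings, embedding spaces or ANR theory.
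\end{abstract}

\maketitle

\section{Introduction}

The homotopy type of the identity component of the homeomorphism group of a 2-manifold was found by Kneser \cite{Kn} for the plane and the sphere, by Hamstrom \cite{Ha} for compact 2-manifolds, and by Yagasaki \cite{Ya2} for noncompact ones. This paper gives a new proof of the last result. For a subset $X$ of a 2-manifold $M$, let $\cH_X(M)$ be the group of homeomorphisms of $M$ that fix every point of $X$, with the compact-open topology. The subscript $0$ indicates the connected component of the identity.

\begin{theorem}[{\cite[Theorem 1.1]{Ya2}}]\label{main}
Let $X$ be a compact subpolyhedron of a noncompact connected separable PL $2$-manifold $M$.
\begin{enumerate}
\item[(i)] If $(M,X)$ is homeomorphic to one of
\[ (\R^2,\emptyset),\quad (\R^2,1pt),\quad (\bS^1\times\R,\emptyset),\quad (\bS^1\times[0,1),\emptyset),\quad (\mathbb P^2\setminus 1pt,\emptyset), \]
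then $\cH_X(M)_0\simeq\bS^1$.
\item[(ii)] Otherwise $\cH_X(M)_0$ is contractible.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{Ya2}. It combines Hamstrom's theorem, the ANR theorem of Luke and Mason \cite{LM}, a bundle theorem for embedding spaces obtained by conformal mapping \cite{Ya1}, and a relative version of Epstein's isotopy theorems \cite{Ep}, which shows that the fibers of the bundles are connected. We use none of these. Instead we deform the group directly until it fixes a given arc (Section 3) or, if there is no boundary from which to start an arc, a small disk (Section 4). The triangles of a triangulation can then be fixed one after another. Each deformation is defined on the whole of a connected group, so it automatically ends in the identity component of the next group. For this reason no isotopy theorem is needed.

Several ideas are borrowed. Shrinking an arc toward one end, using asphericity to control the other end, and passing to a covering space are the ingredients of Gramain's argument for diffeomorphisms \cite{Gr}, as presented by Hatcher in an appendix to \cite{Hat1}. That argument computes homotopy groups of spaces of smooth arcs. We use a commutator to carry it out inside the homeomorphism group, which removes the need to extend isotopies. The disk step is a form of Kirby's torus trick \cite{Ki} (cf.\ \cite{Hat2}), in the spirit of Friberg's topological proof of Kneser's theorem \cite{Fr}. The infinite concatenation of deformations that ends Section 3 is taken from \cite{Ya2}. That paper also shows that $\cH_X(M)_0$ is an $\ell_2$-manifold, a separate statement which we neither use nor reprove.

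\section{Preliminaries}

All 2-manifolds are separable, metrizable and PL. They may be nonorientable and may have noncompact boundary. A \emph{boundary line} is a noncompact boundary component, and a \emph{half-plane} is a copy of $\R\times[0,\infty)$, that is, of a disk with one boundary point removed. An arc in $N$ is \emph{proper} if it meets $\partial N$ exactly in its two end points. To \emph{fix} a set means to fix it pointwise, and $\cH_\partial(N)=\cH_{\partial N}(N)$. Recall that $\cH(N)$ is a topological group \cite{Ar}, and that a family of homeomorphisms $h_\lambda$ is continuous exactly when $(\lambda,z)\mapsto h_\lambda(z)$ is continuous.

For the unit disk $D$, the \emph{Alexander trick} \cite{Al} contracts $\cH_\partial(D)$: put $h_t(z)=t\,h(z/t)$ for $|z|<t$ and $h_t(z)=z$ otherwise. If $h$ fixes $0$, so does $h_t$. We also use the following classical facts (cf.\ \cite{Ri}, \cite{BM}).

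\begin{fact}\label{surf}
Let $N$ be a noncompact connected 2-manifold.
\begin{enumerate}
\item $\pi_1(N)$ is free.
\item If $N$ is simply connected, all its boundary components are lines. It is a plane if there are none, and a half-plane if there is exactly one.
\item If $\pi_1(N)$ is abelian and $N$ has no boundary line, then $N$ is $\R^2$, $\bS^1\times\R$, $\bS^1\times[0,1)$ or $\mathbb P^2\setminus 1pt$.
\end{enumerate}
\end{fact}

A locally constant function on a connected group is constant. Applied to homotopy classes of loops and to local orientations, this gives the next two statements.

\begin{fact}\label{lift}
Suppose $N$ is connected and a connected subgroup $G\subset\cH(N)$ fixes a point $x$. Then $G$ acts trivially on $\pi_1(N,x)$. Hence, in any connected regular covering $(\tilde N,\tilde x)\to(N,x)$, each $h\in G$ has a unique lift $\tilde h\in\cH(\tilde N)$ fixing $\tilde x$, and $\tilde h$ commutes with the deck transformations. Since path lifting is continuous, so is the homomorphism $h\mapsto\tilde h$.
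\end{fact}

\begin{fact}\label{cut}
Let $A$ be a proper PL arc in $N$, or a finite union of disjoint PL lines in $\Int N$ which are closed in $N$, and let $A\subset Z\subset N$. The elements of $\cH_Z(N)_0$ preserve the sides of $A$. Hence $\cH_Z(N)_0\cong\cH_{Z'}(N')_0$, where $N'$ is $N$ cut along $A$ and $Z'$ is the preimage of $Z$ in $N'$.
\end{fact}

A group $G$ \emph{deforms into} a subgroup $G'$ if there is a homotopy $r_t:G\to G$ with $r_0=\id_G$ and $r_1(G)\subset G'$. This relation is transitive, and if $G'$ is contractible then so is $G$. To deform $\cH_Y(N)_0$ into $\cH_Z(N)_0$, where $Y\subset Z$, \emph{it suffices to make every $r_1(h)$ fix $Z$}. Indeed, after replacing $r_t(h)$ by $r_t(\id)^{-1}r_t(h)$, the image of $r_1$ is a connected subset of $\cH_Z(N)$ containing $\id$.

The next three lemmas are standard devices for punctures, point pushing and collars.

\begin{lemma}\label{punct}
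If $F\subset Z\subset N$ and $F$ is closed and discrete in $N$, then restriction is an isomorphism of topological groups $\cH_Z(N)_0\cong\cH_{Z\setminus F}(N\setminus F)_0$.
\end{lemma}

\begin{proof}
For $z\in F$ take disk neighborhoods $D,D'$ of $z$ in $N$ with $D\subset D'\setminus\Fr D'$ and $D'\cap F=\{z\}$, where $\Fr$ denotes the frontier in $N$. If $h\in\cH(N\setminus F)$ is close to $\id$, then $h^{-1}(\Fr D')$ misses $D$ and $h(D\setminus z)$ meets $D'$. So $h(D\setminus z)\subset D'$ by connectedness, and $h(y)\to z$ as $y\to z$ because $h$ is a proper map. Thus those $h$ for which $h$ and $h^{-1}$ extend continuously by $z\mapsto z$ form an open, hence closed, subgroup, which must contain $\cH(N\setminus F)_0$. The resulting extension homomorphism $\cH(N\setminus F)_0\to\cH_F(N)$ is continuous at $\id$, since the disks $D'$ can be arbitrarily small. It gives the inverse of restriction.
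\end{proof}

\begin{lemma}\label{push}
Suppose $N$ is connected and is not a closed surface, $x\in\Int N$, and $\pi:(\R^2,0)\to(\Int N,x)$ is the universal covering. There is a continuous map $P:\R^2\to\cH_\partial(N)_0$ with $P(0)=\id$ and $P(y)(x)=\pi(y)$.
\end{lemma}

\begin{proof}
By coning, the center of a disk can be moved to any interior point by a homeomorphism which fixes the boundary and depends continuously on that point. So $\cH_\partial(N)\to\Int N$, $h\mapsto h(x)$, is onto and has local sections, and hence is a principal bundle. Its pullback to $\R^2$ is trivial. Take a section $P'$ of the pullback and put $P(y)=P'(y)P'(0)^{-1}$.
\end{proof}

\begin{lemma}\label{collar}
Let $Y\subset\partial N$. Suppose that for $h\in\cH_Y(N)_0$ there are paths $u_s(h)\in\cH_Y(\partial N)$, $0\le s\le1$, from $h|_{\partial N}$ to $\id$, continuous in $(h,s)$. Then $\cH_Y(N)_0$ deforms into $\cH_C(N)_0$ for a collar $C$ of $\partial N$. In particular this holds for $Y=\partial N$.
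\end{lemma}

\begin{proof}
Take a collar $\partial N\times[0,3]$ which is closed in $N$, and put $u_s(h)=\id$ for $s\ge1$. For $0\le t\le1$ let $e_t:N\to N$ be the embedding which compresses $[0,3]$ linearly onto $[2t,3]$ and is the identity off the collar. Define $r_t(h)$ to be $e_the_t^{-1}$ on $e_t(N)$ and $(z,s)\mapsto(u_{2t-s}(h)(z),s)$ on $\partial N\times[0,2t]$. Then $r_0(h)=h$, and $r_1(h)$ fixes $C=\partial N\times[0,1]$.
\end{proof}

\section{Isotopies relative to the boundary}

This section proves the following theorem, in which $N$ may or may not be compact.

\begin{theorem}\label{bdry}
If $N$ is a connected $2$-manifold with $\partial N\ne\emptyset$, then $\cH_\partial(N)_0$ is contractible.
\end{theorem}

The main step is to make the group fix a proper PL arc $\alpha$, with end points $a$ and $b$. Choose a small neighborhood $B=[-1,1]\times[0,2]$ of $b=(0,0)$ such that $B\cap\partial N=[-1,1]\times\{0\}$ and $B\cap\alpha=\{0\}\times[0,2]$. Let $B_-$ and $B_+$ be its left and right halves, and put
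\[ q=(0,1),\qquad \beta=\{0\}\times[0,1]. \]
The ray $\alpha\setminus\beta$ runs from $a$ to the puncture of $N\setminus q$, and its images are easy to straighten by isotopies of $N\setminus q$. These isotopies may cross $\beta$. We therefore lift them to a covering in which the puncture opens up and becomes the boundary point $b$.

\begin{lemma}\label{cover}
There are a covering $\hat N\to N\setminus q$, an open set $W\subset\hat N$ containing $\Int\hat N$, a section $j:N\setminus\beta\to W$ of the covering, and a homeomorphism $\theta:W\to N\setminus b$, such that
\[ \theta j=\id\ \text{ on } N\setminus B\qquad\text{and}\qquad \theta j(\alpha\setminus\beta)=\alpha\setminus b. \]
\end{lemma}

\begin{proof}
Let $U$ be the universal covering of $N\setminus q$, and choose one lift of the ray $\beta\setminus q$. This lift starts on $\partial U$ and is closed in $U$. By van Kampen's theorem it cuts $U$ into two simply connected 2-manifolds, $U_-$ on its left and $U_+$ on its right. Cut $N\setminus q$ along $\beta\setminus q$, and glue $U_\mp$ to the copy of this ray that lies in $B_\pm$. The result $\hat N$ is the covering $(N\setminus q)\sqcup U$ with two sheets joined crosswise along $\beta\setminus q$, so it is again a covering of $N\setminus q$. Let $j$ be the inclusion of the original copy of $N\setminus\beta$.

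Delete from each $U_\pm$ all boundary components except the line containing the gluing ray. What is left is a half-plane $V_\pm$, by Fact \ref{surf}(2). Let $W$ be what is left of $\hat N$. The set $Q_\pm=(B_\pm\setminus q)\cup V_\mp$ consists of two half-planes glued along a boundary ray, so it is a half-plane. Its boundary consists, in order, of the ray $\{0\}\times(1,2]$, the arc $B_\pm\cap\Fr B$, and one more ray. Map $\partial Q_\pm$ homeomorphically onto the boundary of the half-plane $B_\pm\setminus b$, sending the first ray linearly onto $\{0\}\times(0,2]$ and using the identity on the arc. Extend this map to a homeomorphism $Q_\pm\to B_\pm\setminus b$. These two homeomorphisms and the identity outside $B$ fit together to give $\theta$.
\end{proof}

\begin{lemma}\label{arc}
For every proper PL arc $\alpha$ in a $2$-manifold $N$, the group $\cH_\partial(N)_0$ deforms into $\cH_{\partial N\cup\alpha}(N)_0$.
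\end{lemma}

\begin{proof}
We may assume that $N$ is connected. By Lemma \ref{collar}, $\cH_\partial(N)_0$ deforms into $G=\cH_C(N)_0$ for a collar $C$. Choose $B\subset C$. For $h\in G$ we construct a path $\varphi_t\in\cH_\partial(N)$, continuous in $(h,t)$, with $\varphi_0=\id$ and $\varphi_1=h$ on $\alpha$. The homotopy $\varphi_t^{-1}h$ then finishes the deformation.

(1) \emph{A commutator.} The arc $\alpha'=(\alpha\setminus\beta)\cup\{q\}$ meets $\partial N$ only at $a$. Shrinking it toward $a$ within a regular neighborhood gives a path $k_t\in\cH_\partial(N)$ with $k_0=\id$ and $k_1(\alpha')\subset C$. Put
\[ g_t=h\,k_t^{-1}h^{-1}k_t. \]
Then $g_0=\id$. Since $h$ fixes $k_1(\alpha')$, we have $g_1=h$ on $\alpha'$. In particular $g_1(q)=q$.

(2) \emph{Keeping $q$ fixed.} Take $\pi$ and $P$ from Lemma \ref{push} with $x=q$. Let $y_t(h)\in\R^2$ be the lift of the loop $g_t(q)$ with $y_0(h)=0$. It is continuous in $(h,t)$. The map $y_1$ sends the connected space $G$ into the discrete set $\pi^{-1}(q)$, and $y_1(\id)=0$. Hence $y_1(h)=0$ for all $h$. Therefore
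\[ f_t=P(y_t(h))^{-1}g_t \]
fixes $\partial N\cup\{q\}$ for all $t$, with $f_0=\id$ and $f_1=g_1$.

(3) \emph{Lifting.} Lift the isotopy $f_t$ of $N\setminus q$ to the covering $\hat N$ of Lemma \ref{cover}, starting from $\hat f_0=\id$. By the covering homotopy theorem, $\hat f_t$ is continuous in $(h,t)$. By uniqueness of lifts it fixes $\partial\hat N$, and the lift of $f_t^{-1}$ is its inverse. So $\hat f_t$ preserves $W$, and
\[ \varphi_t=\theta\hat f_t\theta^{-1}\in\cH_\partial(N\setminus b)_0. \]
By Lemma \ref{punct} we may regard $\varphi_t$ as an element of $\cH_\partial(N)_0$, continuous in $(h,t)$.

It remains to compute $\varphi_1$ on $\alpha$. Since $h$ fixes $\beta$, the map $jh$ is defined on $\alpha\setminus\beta$. On this ray $\hat f_1j$ and $jh$ are lifts of the same map and agree at $a$, so they are equal. Write $z\in\alpha\setminus b$ as $\theta j(z')$ with $z'\in\alpha\setminus\beta$. Then $\varphi_1(z)=\theta jh(z')$. If $z\notin B$, then $z'=z$ and $h(z)\notin B$, so $\varphi_1(z)=h(z)$. If $z\in B$, then $z'\in B$, so $h$ fixes both points and $\varphi_1(z)=z=h(z)$.
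\end{proof}

\begin{proof}[Proof of Theorem \ref{bdry}]
Triangulate $N$. The dual graph is connected and locally finite, so we can list the triangles as $\sigma_1,\sigma_2,\dots$ in such a way that each has an edge in $\partial N$ or in an earlier triangle. Let $G_n=\cH_{\partial N\cup\sigma_1\cup\dots\cup\sigma_n}(N)_0$. Let $N_n$ be the 2-manifold obtained from the disjoint union of the $\sigma_i$, $i>n$, by gluing along their common edges. Thus $N_0=N$.

At least one edge of $\sigma_{n+1}$ lies in $\partial N_n$. The edges of $\sigma_{n+1}$ which do not lie in $\partial N_n$ form at most two proper arcs, and cutting along these in turn changes $N_n$ into $\sigma_{n+1}\sqcup N_{n+1}$. By induction, Fact \ref{cut} identifies $G_n$ with $\cH_\partial(N_n)_0$. Apply Lemma \ref{arc} before each cut, and then the Alexander trick on $\sigma_{n+1}$. This gives a deformation $r^n_t$ of $G_n$ into $G_{n+1}$.

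If there are finitely many triangles, the last $G_n$ is trivial and we are done. Otherwise define $R_t:G_0\to G_0$ for $0\le t\le\infty$ by
\[ R_t=r^n_{t-n}\circ r^{n-1}_1\circ\dots\circ r^0_1\quad(n\le t\le n+1),\qquad R_\infty(h)=\id. \]
We have $R_t(G_0)\subset G_n$ for $t\ge n$. Each compact subset of $N$ is covered by finitely many triangles, so each neighborhood of $\id$ contains some $G_n$. Hence $R$ is continuous also at $t=\infty$, and it contracts $G_0$.
\end{proof}

\section{The homotopy types in the noncompact case}

We first consider a noncompact connected 2-manifold $N$ in which only boundary points are required to be fixed. Theorem \ref{main} will be reduced to this situation at the end of the section. By Fact \ref{surf}(3) there are two cases:
\begin{enumerate}
\item[(I)] $N$ is $\R^2$, $\bS^1\times\R$, $\bS^1\times[0,1)$ or $\mathbb P^2\setminus 1pt$;
\item[(II)] $N$ has a boundary line, or $\pi_1(N)$ is nonabelian.
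\end{enumerate}

\medskip
\noindent{\bf Case (II).} Let $\pi:\tilde N\to N$ be the universal covering and $\Gamma$ its deck group.

\begin{proposition}\label{II}
In Case {\rm(II)}, $\cH_Y(N)_0$ is contractible for every $Y\subset\partial N$.
\end{proposition}

To reach Theorem \ref{bdry} we need two lemmas.

\begin{lemma}\label{canon}
In Case {\rm(II)} there is a continuous homomorphism $\cH(N)_0\to\cH(\tilde N)$, $h\mapsto\tilde h$, such that $\tilde h$ is a lift of $h$ and commutes with $\Gamma$.
\end{lemma}

\begin{proof}
Let $\tilde G$ be the group of all lifts of elements of $G=\cH(N)_0$. A lift is determined, continuously, by the element of $G$ and by its value at one point. So $\tilde G\to G$ is a covering homomorphism with discrete kernel $\Gamma$.

There is an open subgroup $S\subset\tilde G$ with $S\cap\Gamma=1$. If $N$ has a boundary line, take the setwise stabilizer of one component of its preimage. Otherwise $\Gamma$ is free of rank at least two, and we take the centralizer in $\tilde G$ of two members of a free basis. The homomorphism $S\to G$ is injective and open, and it is onto because $G$ is connected. Let $h\mapsto\tilde h$ be its inverse. For $\gamma\in\Gamma$, the element $\tilde h\gamma\tilde h^{-1}\in\Gamma$ is locally constant in $h$, so it equals $\gamma$.
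\end{proof}

\begin{lemma}\label{disk}
Suppose $\partial N=\emptyset$, $\pi_1(N)$ is infinite and $x\in N$. Then $\cH_x(N)_0$ deforms into $\cH_D(N)_0$ for some PL disk $D$ around $x$.
\end{lemma}

\begin{proof}
(1) \emph{Lifting twice.} Identify $\tilde N$ with $\R^2$ so that $\pi(0)=x$. By Fact \ref{lift}, each $h\in\cH_x(N)_0$ has a lift $\tilde h$ fixing the infinite set $\pi^{-1}(x)$. Let $Z\subset\bS^2=\R^2\cup\{\infty\}$ consist of $\infty$ and three nonzero points of $\pi^{-1}(x)$.

Let $\Lambda$ be the group of isometries of $\bC$ generated by a lattice of translations and a half-turn. The quotient $\bC/\Lambda$ is a sphere with four branch points. So there is a branched covering $p:\bC\to\bS^2$ which over $\bS^2\setminus Z$ is a regular covering with deck group $\Lambda$. Write $\Delta_r=\{z\in\bC:|z|\le r\}$. After translating and rescaling $\bC$, we may assume that $p(0)=0$ and that $\pi p$ embeds $\Delta_2$ in $N$. We identify $\Delta_2$ with its image.

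By Fact \ref{lift}, the restriction of $\tilde h$ to $\bS^2\setminus Z$ has a lift $h^*$ which fixes $0$ and commutes with $\Lambda$. By Lemma \ref{punct} it extends to a homeomorphism $h^*$ of $\bC$, continuous in $h$. By construction,
\begin{equation}\label{germ}
h^*(z)=h(z)\quad\text{whenever $z$ and $h^*(z)$ lie in $\Delta_2$}.
\end{equation}
Since $h^*$ commutes with the lattice, $\sup_z|h^*(z)-z|$ is finite and continuous in $h$.

(2) \emph{Compressing.} Define $\kappa:\bC\to\Int\Delta_2$ by $\kappa(z)=z$ on $\Delta_1$ and $\kappa(z)=(2-1/|z|)\,z/|z|$ elsewhere. As a disk of fixed radius moves to infinity, the diameter of its image under $\kappa$ tends to $0$. Hence $\kappa h^*\kappa^{-1}$ extends by the identity to a homeomorphism $\psi(h)\in\cH_x(N)$, continuous in $h$. The function
\[ \delta(h)=\min\bigl\{1,\ \operatorname{dist}\bigl(0,(h^*)^{-1}(\partial\Delta_1)\bigr)\bigr\} \]
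is positive and continuous, and $h^*(\Delta_{\delta(h)})\subset\Delta_1$. So $\psi(h)=h$ on $\Delta_{\delta(h)}$ by \eqref{germ}. The Alexander trick for $\psi(h)$ in $\Delta_2$ now deforms $h$, keeping $x$ fixed, to $h'=\psi(h)^{-1}h$, which fixes $\Delta_{\delta(h)}$.

Finally, choose a continuous family $k_s$, $0<s\le1$, of radial homeomorphisms supported in $\Delta_2$, with $k_1=\id$ and $k_s(z)=sz$ on $\Delta_1$. As $s$ runs linearly from $1$ to $\delta(h)$, the path $k_s^{-1}h'k_s$ joins $h'$ to a homeomorphism fixing $\Delta_1$. Any PL disk $D\subset\Delta_1$ around $x$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{II}]
We use the lifts $\tilde h$ of Lemma \ref{canon}.

Suppose $\partial N\ne\emptyset$. Give each component of $\partial N$ the metric of $\R$ or $\R/\mathbb Z$. By Fact \ref{surf}(2) each component of $\partial\tilde N$ is then isometric to $\R$, and $\Gamma$ maps these lines isometrically to one another. Since $\cH_Y(N)_0$ is connected, the lifts $\tilde h$ of its elements preserve each line and its orientation, and they fix each fiber over $Y$. Thus $(1-s)\tilde h+s\,\id$, formed on each line, is a $\Gamma$-equivariant isotopy of $\partial\tilde N$ fixing $\pi^{-1}(Y)$. It descends to a path $u_s(h)$ as in Lemma \ref{collar}. So $\cH_Y(N)_0$ deforms into $\cH_\partial(N)_0$, which is contractible by Theorem \ref{bdry}.

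Suppose $\partial N=\emptyset$. Write $\tilde N=\R^2$ and $x=\pi(0)$, and take $P$ from Lemma \ref{push}. The homotopy $P(t\,\tilde h(0))^{-1}h$ deforms $\cH(N)_0$ into $\cH_x(N)_0$. By Lemma \ref{disk} this group deforms into $\cH_D(N)_0\cong\cH_\partial(N\setminus\Int D)_0$, and Theorem \ref{bdry} applies again.
\end{proof}

\noindent{\bf Case (I).} Here we split off the motion of one point.

\begin{proposition}\label{I}
In Case {\rm(I)}, $\cH(N)_0\simeq\bS^1$.
\end{proposition}

\begin{proof}
We choose a space $E$ on which $G=\cH(N)_0$ acts, a point $e\in E$ lying over a point $x\in N$, and a continuous map $\tau:E\to G$ with $\tau(y)e=y$.

For $N=\R^2$ or $\bS^1\times\R$, take $E=N$ and let $\tau(y)$ be a translation. For $N=\bS^1\times[0,1)$, take $E=\partial N$ and let $\tau(y)$ be a rotation. For $N=\mathbb P^2\setminus1pt$, write $N=\R^2/((s,u)\sim(s+1,-u))$. Let $E=(\R/2\mathbb Z)\times\R$ be the orientation covering, on which $G$ acts naturally, and let $e=(0,0)$. Horizontal translation by $s$ induces $T_s\in G$, with $T_2=\id$. Put $\tau(s,u)=T_sP(0,u)$, with $P$ as in Lemma \ref{push}. Uniqueness of path lifting gives $\tau(s,u)e=(s,u)$.

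Let $G_e$ be the stabilizer of $e$. The map $(y,g)\mapsto\tau(y)g$ is a homeomorphism $E\times G_e\to G$, with inverse $h\mapsto(he,\tau(he)^{-1}h)$. So $G_e$ is connected. Since $\cH_x(N)_0\subset G_e\subset\cH_x(N)$, it equals $\cH_x(N)_0$, and Lemma \ref{punct} gives a homeomorphism
\[ \cH(N)_0\cong E\times\cH(N\setminus x)_0. \]
If $N\ne\R^2$, then $E\simeq\bS^1$ and $N\setminus x$ is in Case (II), so the second factor is contractible. If $N=\R^2$, then $E$ is contractible and $N\setminus x\cong\bS^1\times\R$, which has just been treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Triangulate $M$ with $X$ as a subcomplex, and let $F$ be the finite set of vertices of $X$. By Lemma \ref{punct}, $\cH_X(M)_0\cong\cH_{X\setminus F}(M\setminus F)_0$.

Suppose $X$ has an edge. Cut $M\setminus F$ along the open edges of $X$ which lie in $\Int M$, and discard the triangles of $X$. In the remaining 2-manifold, the edges of $X$ give finitely many boundary lines. Every component contains one of these lines, because the dual graph of $M$ is connected. By Fact \ref{cut}, $\cH_X(M)_0$ is therefore a finite product of groups $\cH_Y(N)_0$ with $N$ in Case (II) and $Y\subset\partial N$. It is contractible by Proposition \ref{II}.

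Otherwise $X=F$, and $\cH_X(M)_0\cong\cH(N)_0$ for the connected 2-manifold $N=M\setminus X$. If $X\ne\emptyset$, then $N$ has at least $\#X+1\ge2$ ends. It is then in Case (I) exactly when $X$ is one point and $N\cong\bS^1\times\R$, that is, when $(M,X)\cong(\R^2,1pt)$. If $X=\emptyset$, Case (I) gives the other four pairs listed in (i). Propositions \ref{II} and \ref{I} complete the proof.
\end{proof}

\end{document}
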